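\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\gradinv}{\nabla^{-1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of Global Vortex Stability\\ for an Extended Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gie, Henderson, Iyer, Kavlie and Whitehead proved that the Oseen vortex is globally stable for an extended Navier-Stokes system in $\R^2$, provided the initial divergence has mean zero.
We give a direct proof that uses no compactness.
A reflection coupling shows that the vorticity approaches a multiple of a positive passive scalar, and one entropy inequality shows that this scalar approaches the heat kernel.
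The proof includes the Gallay-Wayne theorem as a special case.
It also gives stability under large perturbations when the divergence has small non-zero mean, a question those authors left open.
\end{abstract}

\section{Introduction}

A viscous planar flow with integrable vorticity eventually resembles a single spreading Gaussian vortex, however complicated it is at first.
This is the theorem of Gallay and Wayne~\cite{GW} on the global stability of the Oseen vortex.
Gie, Henderson, Iyer, Kavlie and Whitehead~\cite{GHIKW} extended it to the system
\begin{equation}\label{ENS}
  \partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad
  \partial_t d=\Delta d,\qquad d=\dv u,
\end{equation}
in which the divergence diffuses instead of vanishing.
The model is due to Grubb and Solonnikov~\cite{GS}, and it underlies the analysis in~\cite{LLP} of the numerical scheme of~\cite{JL}.
Our aim is a short proof of the main theorem of~\cite{GHIKW}.

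The natural Lyapunov function is the relative entropy, but it is defined only for vorticity of one sign.
In~\cite{GW,GHIKW} this obstacle is removed by passing to limit sets.
One proves Gaussian bounds that are uniform in time, then compactness in $L^1$ and in weighted spaces, and finally classifies complete trajectories with two Lyapunov functions.
For the Navier-Stokes equations, Gallagher, Gallay and Lions~\cite{GGL} gave two short proofs of the related uniqueness theorem for a Dirac mass; a rescaling and compactness argument is still needed to deduce the long time behavior.
Closest to us in spirit is the work of Gallay and Rodrigues~\cite{GR}.
They bound the time needed to approach the vortex by combining entropy decay with Gaussian estimates that control the cancellation of signs.

We apply the entropy to a different function.
Let $\rho$ be a probability density that is advected by $u$ and diffuses, let $\omega$ be the vorticity, and let $\alpha=\int\omega$.
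Then $\omega-\alpha\rho$ is a mean zero solution of a \emph{linear} equation with drift $O(t^{-1/2})$.
Such solutions tend to $0$ in $L^1$, because this drift moves a particle a distance $O(\sqrt t)$, and Brownian motion exceeds every multiple of $\sqrt t$.
So up to a negligible error $\rho$ is driven by its own Biot-Savart field, which produces no entropy.
Hence $\rho$ approaches the heat kernel.
None of the uniform Gaussian bounds, compactness lemmas or limit sets above is needed.

The ingredients are classical.
Reflection coupling is due to Lindvall and Rogers~\cite{LR}, and the smoothing estimate is Nash's~\cite{Nash}.
The entropy, the cancellation~\eqref{cancel}, and their use with the logarithmic Sobolev inequality for positive vorticity come from~\cite{GW}, following a suggestion of Villani.
Passive components of the vorticity were used for point vortex data in~\cite{GG}, and their entropies were recently estimated in~\cite{Nguyen}.
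Our contribution is the comparison with a single auxiliary density by coupling, which reduces the theorem to one differential inequality.

\subsection*{Plan of this paper}
Section~\ref{sResults} states the results.
Section~\ref{sZero} proves the main theorem using two lemmas on linear equations, which are proved in section~\ref{sLinear}.
Section~\ref{sNonzero} treats divergence with non-zero mean, and is not needed for the main theorem.
Section~\ref{sReg} records the standard regularity facts that justify the calculations.

\section{Statement of results}\label{sResults}

In terms of $\omega=\partial_1u_2-\partial_2u_1$, the system~\eqref{ENS} reads
\begin{equation}\label{sys}
  \partial_t\omega+\dv(u\omega)=\Delta\omega,\qquad
  \partial_td=\Delta d,\qquad
  u=K*\omega+\gradinv d,
\end{equation}
where $K(x)=x^\perp/(2\pi\abs x^2)$ and $\gradinv$ is convolution with $x/(2\pi\abs x^2)$.
By a solution with data $\omega_0,d_0\in L^1(\R^2)$ we mean that $d=e^{t\Delta}d_0$, and that $\omega\in C([0,\infty);L^1)$ has initial value $\omega_0$, is bounded on every strip $\R^2\times[s,T]$ with $s>0$, and satisfies~\eqref{sys}.
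This class contains the solutions considered in~\cite{GHIKW}.
Write $\norm\cdot_p$ for the norm in $L^p(\R^2)$, and set
\[
  \alpha=\int\omega_0,\qquad \beta=\int d_0,\qquad
  G(x)=\frac{e^{-\abs x^2/4}}{4\pi},\qquad
  \Gamma(x,t)=\frac1t\,G\Bigl(\frac x{\sqrt t}\Bigr).
\]
The Oseen vortex is $\alpha\Gamma$.
The main theorem of~\cite{GHIKW} is the following.

\begin{theorem}\label{thmZero}
Let $(\omega,d)$ solve~\eqref{sys} with $\omega_0,\ d_0,\ \abs xd_0\in L^1(\R^2)$ and $\beta=0$.
Then for every $p\in[1,\infty]$,
\[
  \lim_{t\to\infty}t^{1-\frac1p}\norm{\omega(t)-\alpha\Gamma(t)}_p=0
  \qquad\text{and}\qquad
  \sup_{t>0}\,t^{\frac32-\frac1p}\norm{d(t)}_p<\infty .
\]
\end{theorem}

When $\beta\ne0$, the vortex found in~\cite{GHIKW} is $\alpha P$, where
\begin{equation}\label{defP}
  P(x,t)=Z^{-1}\,\Gamma(x,t)\,e^{\beta\Phi(x/\sqrt t)},\qquad
  \nabla\Phi=\gradinv G,\quad \Phi(0)=0,
\end{equation}
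and the constant $Z$ makes $\int P=1$.
Their second theorem shows that it is stable under small perturbations if $\abs\beta(1+\abs\alpha)$ is small.
The quantity estimated in that proof is the $L^2(G^{-1})$ norm of the profile $tf(\sqrt t\,\cdot,t)$ of the perturbation $f$, namely
\[
  \norm{f(t)}_w^2=\int\frac{f(x,t)^2}{\Gamma(x,t)}\,dx .
\]
Our method removes the restriction on the size of the perturbation.

\begin{theorem}\label{thmNonzero}
Let $(\omega,d)$ solve~\eqref{sys} with $\omega_0,d_0\in L^1(\R^2)$.
\begin{enumerate}
\item[(i)] If $\abs\beta(\abs\alpha+4\pi)<16\pi^2$, then for every $p\in[1,\infty]$,
\[
  \lim_{t\to\infty}t^{1-\frac1p}\bigl(\norm{\omega(t)-\alpha P(t)}_p+\norm{d(t)-\beta\Gamma(t)}_p\bigr)=0 .
\]
\item[(ii)] For each $\gamma\in(0,\frac12)$ there is $\varepsilon_0>0$ with the following property.
If $\abs\beta(1+\abs\alpha)\le\varepsilon_0$ and $\norm{\omega(t_0)}_w+\norm{d(t_0)}_w<\infty$ for some $t_0>0$, then
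\[
  \lim_{t\to\infty}t^\gamma\norm{\omega(t)-\alpha P(t)}_w=0
  \qquad\text{and}\qquad
  \sup_{t\ge t_0}t^{1/2}\norm{d(t)-\beta\Gamma(t)}_w<\infty .
\]
\end{enumerate}
\end{theorem}

\section{Global stability when the divergence has mean zero}\label{sZero}

\subsection{Preliminaries}

Splitting the convolutions at radius $(\norm f_1/\norm f_\infty)^{1/2}$ gives
\begin{equation}\label{BS}
  \norm{K*f}_\infty+\norm{\gradinv f}_\infty\le C\norm f_1^{1/2}\norm f_\infty^{1/2}.
\end{equation}
Since $K$ is odd and $x\cdot K(x)=0$, for bounded $f$ with $(1+\abs x)f\in L^1$ we have
\begin{equation}\label{cancel}
  \int f\,x\cdot(K*f)\,dx=\frac12\iint(x-y)\cdot K(x-y)\,f(x)f(y)\,dx\,dy=0 .
\end{equation}
For positive probability densities $\rho$ and $\mu$, let $H=\int\rho\log(\rho/\mu)$ and $I=\int\rho\,\abs{\nabla\log(\rho/\mu)}^2$.
The Pinsker and logarithmic Sobolev inequalities (see~\cite[Chapter~5]{BGL}) state that
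\begin{equation}\label{LSI}
  \norm{\rho-\mu}_1^2\le2H,
  \qquad\text{and}\qquad
  2\kappa H\le I\quad\text{if }-\nabla^2\log\mu\ge\kappa\,\mathrm{Id},\ \kappa>0 .
\end{equation}
In particular $H\le tI$ when $\mu=\Gamma(t)$.

We regard the velocity $u$ as given, and study the linear equation
\begin{equation}\label{lin}
  \partial_tf+\dv(uf)=\Delta f .
\end{equation}
It preserves positivity and mass, so it does not increase $L^1$ norms.
We need two further properties, which are proved in section~\ref{sLinear}.

\begin{lemma}\label{lemSmooth}
If $\norm{\dv u(t)}_\infty\le B/t$ for all $t>0$, then every solution of~\eqref{lin} on $[t/2,t]$ satisfies $t\norm{f(t)}_\infty\le C_B\norm{f(t/2)}_1$.
\end{lemma}

\begin{lemma}\label{lemCouple}
Suppose $\norm{u(t)}_\infty\le A/\sqrt t$ for $t\ge1$.
If $f$ solves~\eqref{lin} with $f(1)\in L^1$ and $\int f(1)=0$, then $\norm{f(t)}_1\to0$ as $t\to\infty$.
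\end{lemma}

\subsection{Proof of theorem~\ref{thmZero}}

\emph{Step 1: Reduction to a positive scalar.}
This step is valid for every $\beta$.
Since $d-\beta\Gamma=\int d_0(y)\,(\Gamma(\cdot-y,t)-\Gamma(\cdot,t))\,dy$, Minkowski's inequality gives
\begin{equation}\label{dbound}
  t^{1-\frac1p}\norm{d(t)-\beta\Gamma(t)}_p
  \le C\int\abs{d_0(y)}\min\Bigl\{1,\frac{\abs y}{\sqrt t}\Bigr\}\,dy .
\end{equation}
The right side tends to $0$, and~\eqref{dbound} proves the assertion about $d$ in theorem~\ref{thmZero}.
Also $\norm d_1+t\norm d_\infty\le C$.
As $\dv u=d$, lemma~\ref{lemSmooth} and~\eqref{BS} yield
\begin{equation}\label{apriori}
  \norm{\omega(t)}_1+t\norm{\omega(t)}_\infty+\sqrt t\,\norm{u(t)}_\infty\le C .
\end{equation}

Let $\rho$ solve~\eqref{lin} for $t\ge1$ with $\rho(1)=G$.
Then $\rho(t)$ is a positive probability density, and $\omega-\alpha\rho$ is a mean zero solution of~\eqref{lin}.
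By lemmas~\ref{lemCouple} and~\ref{lemSmooth},
\begin{equation}\label{close}
  \norm{\omega-\alpha\rho}_1+t\norm{\omega-\alpha\rho}_\infty\to0 .
\end{equation}
Put $z=K*(\omega-\alpha\rho)+\gradinv(d-\beta\Gamma)$.
By~\eqref{BS}, \eqref{dbound} and~\eqref{close},
\begin{equation}\label{split}
  u=\alpha K*\rho+\beta\gradinv\Gamma+z,
  \qquad\text{with}\quad \norm{z(t)}_\infty=o(t^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: Convergence in $L^1$.}
Now let $\beta=0$ and $h=\rho/\Gamma$, and let $H(t)$ and $I(t)$ be as in~\eqref{LSI} with $\mu=\Gamma(t)$.
Using~\eqref{lin} and $\partial_t\Gamma=\Delta\Gamma$, we find
\begin{equation}\label{Hprime}
  H'=-\int(\nabla\rho-u\rho)\cdot\nabla\log h+\int\nabla\Gamma\cdot\nabla h
    =-I+\int\rho\,u\cdot\nabla\log h .
\end{equation}
Insert $u=\alpha K*\rho+z$.
The first part contributes nothing, because $K*\rho$ is divergence free and so, by~\eqref{cancel},
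\begin{equation}\label{self}
  \int\rho\,(K*\rho)\cdot\nabla\log\frac\rho\Gamma
  =\int(K*\rho)\cdot\nabla\rho+\frac1{2t}\int\rho\,x\cdot(K*\rho)=0 .
\end{equation}
The Cauchy-Schwarz inequality and $H\le tI$ now give
\[
  H'\le-I+\norm z_\infty\sqrt I\le-\frac I2+\frac{\norm z_\infty^2}2\le-\frac H{2t}+o\Bigl(\frac1t\Bigr).
\]
Thus $(\sqrt t\,H)'\le o(t^{-1/2})$, and $H(t)\to0$.
By Pinsker's inequality and~\eqref{close}, $\norm{\omega-\alpha\Gamma}_1\to0$.

\medskip\noindent\emph{Step 3: Convergence in $L^p$.}
The function $f=\omega-\alpha\Gamma$ satisfies $\partial_tf-\Delta f=-\dv F$ with $F=u\omega$, and $\norm{F(t)}_\infty\le Ct^{-3/2}$ by~\eqref{apriori}.
For $\theta\in(0,\frac12)$, Duhamel's formula on $[t-\theta t,t]$ gives
\[
  t\norm{f(t)}_\infty
  \le\frac{\norm{f(t-\theta t)}_1}{4\pi\theta}+Ct\int_{t-\theta t}^t\frac{ds}{(t-s)^{1/2}s^{3/2}}
  \le\frac{\norm{f(t-\theta t)}_1}{4\pi\theta}+C\sqrt\theta .
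\]
Letting $t\to\infty$ and then $\theta\to0$ shows that $t\norm{f(t)}_\infty\to0$.
Interpolating between $p=1$ and $p=\infty$ finishes the proof.\qed

\section{Global stability when the divergence has non-zero mean}\label{sNonzero}

Here we prove theorem~\ref{thmNonzero}.
Set
\[
  v=\gradinv\Gamma=\frac x{8\pi t}\int_0^1e^{-sq}\,ds,\qquad q=\frac{\abs x^2}{4t}.
\]
The eigenvalues of the symmetric matrix $8\pi t\,\nabla v$ are $\int_0^1e^{-sq}\,ds$ and $\int_0^1(1-2sq)e^{-sq}\,ds$, and both lie in $[-1,1]$.
From~\eqref{defP} we have $\nabla\log P=-x/(2t)+\beta v$, and self-similarity gives $\partial_tP=-\dv(xP/2t)$.
Therefore
\begin{equation}\label{Pfacts}
  \partial_tP+\dv(\beta vP)=\Delta P,\qquad
  \abs{\nabla v}\le\frac1{8\pi t},\qquad
  -\nabla^2\log P\ge\frac1{2t}\Bigl(1-\frac{\abs\beta}{4\pi}\Bigr)\mathrm{Id}.
\end{equation}

\subsection{Convergence to the vortex}

\begin{proof}[Proof of theorem~\ref{thmNonzero}(i)]
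The claim about $d$ follows from~\eqref{dbound}.
Keep $\rho$ and $z$ from step~1, and define $H$ and $I$ with $\mu=P(t)$.
Computing as in~\eqref{Hprime}, and using~\eqref{split} and~\eqref{self}, we obtain
\[
  H'=-I+\int\rho\,(u-\beta v)\cdot\nabla\log\frac\rho P
  \le-I+\norm z_\infty\sqrt I-\alpha\beta\int\rho\,v\cdot(K*\rho).
\]
The last integral also appears in the entropy calculation of~\cite{GHIKW}, where it is the obstruction to a global result.
We control it by symmetrizing.
It equals $Q(\rho,\rho)$, where
\[
  Q(f,g)=\frac12\iint\bigl(v(x)-v(y)\bigr)\cdot K(x-y)\,f(x)g(y)\,dx\,dy
  =\frac12\int v\cdot(f\,K*g+g\,K*f).
\]
Since $v\cdot(K*P)=0$ and $Pv$ is the gradient of a rapidly decaying radial function, $Q(P,g)=0$ for every $g\in L^1\cap L^\infty$.
So~\eqref{Pfacts} and Pinsker's inequality give
\[
  \abs{Q(\rho,\rho)}=\abs{Q(\rho-P,\rho-P)}\le\frac{\norm{\rho-P}_1^2}{32\pi^2t}\le\frac H{16\pi^2t}.
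\]
By~\eqref{LSI} and~\eqref{Pfacts}, $tI\ge(1-\abs\beta/4\pi)H$.
Hence for $\delta\in(0,1)$,
\[
  H'\le-\Bigl[(1-\delta)\Bigl(1-\frac{\abs\beta}{4\pi}\Bigr)-\frac{\abs{\alpha\beta}}{16\pi^2}\Bigr]\frac Ht+\frac{\norm z_\infty^2}{4\delta}.
\]
By hypothesis the bracket is positive for small $\delta$, and the last term is $o(1/t)$.
Thus $H\to0$, and so $\norm{\omega-\alpha P}_1\to0$.
Step~3 now applies with $f=\omega-\alpha P$ and $F=u\omega-\alpha\beta vP$.
\end{proof}

\subsection{The rate in the weighted norm}

Once convergence is known, the weighted energy estimate used in~\cite{GHIKW}, which follows~\cite{GW,Rodrigues}, needs no smallness of the perturbation.

\begin{proof}[Proof of theorem~\ref{thmNonzero}(ii)]
Suppose $\partial_tf+\dv F=\Delta f$ and $\int f=0$.
Put $h=f/\Gamma$, $E=\norm f_w^2$ and $J=\int\Gamma\abs{\nabla h}^2$.
Integration by parts and the Gaussian Poincar\'e inequality give
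\begin{equation}\label{energy}
  \tfrac12E'=-J+\int F\cdot\nabla h,\qquad E\le2tJ .
\end{equation}
For $f=d-\beta\Gamma$ we have $F=0$, so $tE$ is non-increasing.
This is the claim about $d$.
Since $\norm\cdot_1\le\norm\cdot_w$, heat smoothing and~\eqref{BS} then show that $y=\gradinv(d-\beta\Gamma)$ satisfies $\norm y_\infty=O(1/t)$.

Next take $f=\omega-\alpha P$, so that $u=\alpha K*P+\beta v+K*f+y$.
After discarding the divergence free field $\alpha^2P\,K*P$, we may take $F=uf+\alpha P(K*f+y)$.
Two terms vanish, by radial symmetry and by~\eqref{cancel} respectively:
\[
  \int f\,(K*P)\cdot\nabla h=\frac12\int\Gamma\,(K*P)\cdot\nabla h^2=0,\qquad
  \int\Gamma\,(K*f)\cdot\nabla h=\frac1{2t}\int f\,x\cdot(K*f)=0 .
\]
What remains is bounded by
\[
  \int F\cdot\nabla h\le\Bigl(\norm{\beta v+K*f+y}_\infty\sqrt E
  +\abs\alpha\,\norm{P-\Gamma}_w\norm{K*f}_\infty
  +\abs\alpha\,\norm P_w\norm y_\infty\Bigr)\sqrt J .
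\]
Take $\varepsilon_0\le1$, so that part~(i) applies, and let $C_0$ denote universal constants.
By part~(i) and~\eqref{BS}, the first norm is at most $(C_0\abs\beta+o(1))t^{-1/2}$.
Since $\nabla\Phi$ is bounded, \eqref{defP} gives $\norm{P-\Gamma}_w\le C_0\abs\beta$.
Finally $\norm{K*f}_\infty\le C_0\sqrt J$.
By scaling it is enough to check this at $t=1$, where $G+\abs{\nabla G}\le C_0\sqrt G$ and the Sobolev inequality give
\[
  \norm{K*f}_\infty\le C_0(\norm f_1+\norm f_4)\le C_0(\norm f_1+\norm f_{H^1})\le C_0(\sqrt E+\sqrt J)\le C_0\sqrt J .
\]
Consequently
\[
  \tfrac12E'\le-\bigl(1-C_0\varepsilon_0-o(1)\bigr)J+O(1/t)\sqrt J .
\]
Fix $\gamma'\in(\gamma,\frac12)$ and choose $\varepsilon_0$ so that $1-C_0\varepsilon_0>2\gamma'$.
Young's inequality and~\eqref{energy} give $E'\le-2\gamma'E/t+O(t^{-2})$ for large $t$.
Hence $E=O(t^{-2\gamma'})$, as required.
\end{proof}

\section{Bounds for the linear equation}\label{sLinear}

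\subsection{Smoothing}

We use Nash's inequality $\norm\phi_2^4\le C\norm\phi_1^2\norm{\nabla\phi}_2^2$ and duality, as in~\cite{Nash}.

\begin{proof}[Proof of lemma~\ref{lemSmooth}]
On $[t/2,t]$ we have $\abs{\dv u}\le k=2B/t$.
Equation~\eqref{lin} started at time $t/2$, and its adjoint run backwards from time $t$, both have the form
\[
  \partial_s\phi+\dv(b\phi)=\Delta\phi+c\phi,\qquad
  \abs{\dv b},\ \abs c\le k,\qquad 0\le s\le t/4 .
\]
Indeed $(b,c)=(u,0)$ for the first, and $(b,c)=(-u,-\dv u)$ for the second.
For such an equation,
\[
  \norm{\phi(s)}_1\le e^{ks}\norm{\phi(0)}_1
  \qquad\text{and}\qquad
  \frac d{ds}\norm\phi_2^2\le-2\norm{\nabla\phi}_2^2+3k\norm\phi_2^2 .
\]
By Nash's inequality, $m=e^{-3ks}\norm\phi_2^2$ satisfies $m'\le-m^2/(C\norm{\phi(0)}_1^2)$.
Thus $m(s)\le C\norm{\phi(0)}_1^2/s$, and $\norm{\phi(t/4)}_2\le C_Bt^{-1/2}\norm{\phi(0)}_1$.
So the evolution~\eqref{lin} maps $L^1$ to $L^2$ over $[t/2,3t/4]$ and, by duality, $L^2$ to $L^\infty$ over $[3t/4,t]$, each time with norm at most $C_Bt^{-1/2}$.
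Composing these maps proves the lemma.
\end{proof}

\subsection{Decay of mean zero solutions}

\begin{proof}[Proof of lemma~\ref{lemCouple}]
After scaling $f$, we may assume that the positive and negative parts of $f(1)$ are probability densities.
Let $X_1$ and $Y_1$ be independent random points with these densities, and let $W$ be an independent planar Brownian motion.
Following~\cite{LR}, solve for $t\ge1$
\[
  dX=u(X,t)\,dt+\sqrt2\,dW,\qquad
  dY=u(Y,t)\,dt+\sqrt2\,(\mathrm{Id}-2e\otimes e)\,dW,\qquad
  e=\frac{X-Y}{\abs{X-Y}},
\]
until the first time $T$ at which $X=Y$, and set $Y=X$ afterwards.
This is possible because, on finite time intervals, the coefficients are bounded and are locally Lipschitz off the diagonal.
The matrix $\mathrm{Id}-2e\otimes e$ is orthogonal, so by L\'evy's characterization $Y$ is also driven by a Brownian motion.
The densities of $X_t$ and $Y_t$ therefore both solve~\eqref{lin}, and their difference is $f(t)$.
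Hence
\[
  \norm{f(t)}_1\le2\,\mathbb P(X_t\ne Y_t)=2\,\mathbb P(T>t),
\]
and it suffices to show that $T<\infty$ almost surely.

Extend $e$ by a fixed unit vector after time $T$.
Then $b_t=\int_1^te\cdot dW$ is a one dimensional Brownian motion.
Before time $T$, the noise in $X-Y$ is $2\sqrt2\,e\,db$, which is parallel to $X-Y$.
So It\^o's formula for $\abs{X-Y}$ has no second order term, and for $t<T$,
\[
  0<\abs{X_t-Y_t}
  =\abs{X_1-Y_1}+\int_1^te\cdot\bigl(u(X,s)-u(Y,s)\bigr)\,ds+2\sqrt2\,b_t
  \le\abs{X_1-Y_1}+4A\sqrt t+2\sqrt2\,b_t .
\]
By the law of the iterated logarithm, $\liminf_{t\to\infty}b_t/\sqrt t=-\infty$ almost surely.
The right side thus becomes negative at some time, which forces $T<\infty$.
\end{proof}

\section{Remarks on regularity}\label{sReg}

The facts in this section are classical and concern only a fixed strip $\R^2\times[s,T]$ with $s>0$.
Their constants may depend on the strip, and they enter none of the estimates above.

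\subsection*{The linear equation}
By~\eqref{BS}, $u$ is bounded on strips.
The usual bootstrap in Duhamel's formula shows that $\omega$ and $u$ are continuous, with all spatial derivatives bounded on strips.
Then~\eqref{lin} has a positive fundamental solution of unit mass, which represents every bounded solution and obeys Gaussian upper bounds together with its first two spatial derivatives~\cite[Chapters~1 and~2]{Friedman}.
It is the transition density of the diffusion $dX=u\,dt+\sqrt2\,dW$; see~\cite[Section~5.7]{KS}.

\subsection*{The entropy identity}
Since $\rho(1)=G$, the functions $\rho$, $\nabla\rho$, $\nabla^2\rho$ and $\partial_t\rho$ have Gaussian decay in $x$, locally uniformly in $t>1$.
On $[1,T]$ the function $e^{-\lambda(t-1)}G$ is a subsolution of~\eqref{lin} once $\lambda\ge1+\sup\abs d+\frac14\sup\abs u^2$.
Thus $\abs{\log\rho}\le C_T(1+\abs x^2)$.
It follows that $H$ is finite and differentiable, and that the boundary terms in our integrations by parts vanish.
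The same integration by parts, with monotone convergence, shows that $I$ is finite.

\subsection*{The weighted energy identity}
This is needed only for theorem~\ref{thmNonzero}(ii).
For $\eta>0$ the weight $\Gamma+\eta$ solves the heat equation and is bounded below.
With this weight and $f=\omega$, the identity in~\eqref{energy} gives $E'+J\le\norm u_\infty^2E$, and likewise for $f=d$.
Apply Gronwall's inequality and let $\eta\to0$.
For the weight $\Gamma$, this shows that $E$ is locally bounded and $J$ is locally integrable on $[t_0,\infty)$, which justifies~\eqref{energy}.

\end{document}
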